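\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ind}{\mathrel{\ooalign{\hss$\mid$\hss\cr\raisebox{-.7ex}{$\smile$}}}}
\newcommand{\nind}{\mathrel{\ooalign{\hss$\nmid$\hss\cr\raisebox{-.7ex}{$\smile$}}}}
\newcommand{\CD}{\mathcal D}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title{Decomposing types in structures definable in o-minimal theories}
\author{Claude}
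\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the theory of a structure definable in a dense o-minimal structure with elimination of imaginaries. Then every invariant type of $T$ is domination-equivalent to an essentially unique finite product of basic types. A basic type is a locally modular generically stable regular type, or is equivalent to the generic type of a strongly minimal set, or is the end of a linear order. The linear order need not be o-minimal, or even definable.

On the way we show that $T$ has prime $\kappa$-saturated models over arbitrary sets, and that two types over a model are weakly orthogonal exactly when they have no \th-dependent realisations.
\end{abstract}

\maketitle

\section{Background}

\subsection{Introduction}

A structure definable in an o-minimal one may be stable, ordered, or a mixture of the two. Hasson and Onshuus \cite{HO} proved that if it is unstable then it interprets an o-minimal structure. They offered this as the first step of a classification modelled on that of superstable theories, and ended by asking for the remaining steps. Are there prime models over arbitrary sets, like the a-prime models of stability theory? Can types be analysed in terms of stable regular types and finite by o-minimal ones? Do the stable regular types obey Zilber's trichotomy?

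We show that the answer to the first question is yes. The answer to the second is no, but we find the correct building blocks, and show that invariant types are products of them. The third question we reduce to strongly minimal sets.

Throughout, $T=T^{eq}$ is the theory of a structure definable in a dense o-minimal structure with elimination of imaginaries, and $\rk$ is $\mathrm U^{\text{\th}}$-rank.

\begin{definition}
$\left.\right.$
\begin{enumerate}
\item An \emph{a-model} is a $\kappa$-saturated model, where $\kappa>|T|$ is regular.
\item Two types $p,q$ over an a-model, or two global types, are \emph{orthogonal}, $p\perp q$, if $p(x)\cup q(y)$ is complete. (This is usually called weak orthogonality.)
\item A non-algebraic type over an a-model is \emph{basic} if it is orthogonal to every type of smaller rank. A global invariant type is basic if its restrictions to large a-models are.
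\item A global type $p$ \emph{dominates} $q$, written $p\ge q$, if for some type $r(x,y)$ over a small set, $p(x)\cup r(x,y)$ is consistent and implies $q(y)$. The types are \emph{equivalent}, $p\sim q$, if each dominates the other.
\end{enumerate}
\end{definition}

Our main result is the analogue of Shelah's decomposition of superstable types into regular ones.

\begin{theorem}\label{main}
Choose a representative $p_C$ in each equivalence class $C$ of basic invariant types. Distinct representatives are orthogonal, and every invariant type $p$ satisfies
\[
p\sim\bigotimes_C p_C^{(m_C(p))}
\]
for a unique finitely supported family $(m_C(p))_C$, where $m_C(p)\in\mathbb N$ if $p_C$ is generically stable and $m_C(p)\in\{0,1\}$ otherwise.

Moreover, $p\ge q$ if and only if $m_C(p)\ge m_C(q)$ for all $C$, and $m_C(p\otimes q)=m_C(p)+m_C(q)$, with $1+1=1$ when $p_C$ is not generically stable.
\end{theorem}

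The factors can be described.

\begin{theorem}\label{kinds}
A basic invariant type $p$ is of one of the following kinds.
\begin{enumerate}
\item It is generically stable, regular and locally modular.
\item It is equivalent to the generic type of a non-locally modular strongly minimal set.
\item For some model $A$, the relation $y\models p|Ax$ linearly orders the realisations of $p|A$ modulo a relatively $\bigvee$-definable equivalence relation, and for every $B\supseteq A$ the realisations of $p|B$ form a final segment.
\end{enumerate}
Furthermore, every generically stable regular type is locally modular or non-orthogonal to the generic type of a non-locally modular strongly minimal set.
\end{theorem}

For types that need not be invariant we have:

\begin{theorem}\label{prime}
$\left.\right.$
\begin{enumerate}
\item For every regular $\kappa>|T|$ there is a prime $\kappa$-saturated model over every set. We write $M[a]$ for such a model over $Ma$.
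\item If isolated types are dense over $\acl(B)$ for all finite $B$, then there is a prime model over every set.
\item For every a-model $M$ and tuple $a$ there are a-models $M=M_0\subset\dots\subset M_n\subseteq M[a]$ with $a\in M_n$ and $n\le\rk(a/M)$, where $M_{i+1}=M_i[c_i]$ and $\tp(c_i/M_i)$ is basic.
\end{enumerate}
\end{theorem}

One might expect types of the third kind to be o-minimal, as was hoped in \cite{HO}. They need not be.

\begin{theorem}\label{example}
There is a partial order definable in $(\mathbb R,+,<,1)$ whose theory has a non-algebraic invariant type that is orthogonal, over every a-model, to all generically stable types and to all types of rank $1$. In particular it is orthogonal to all finite by o-minimal types.
\end{theorem}

We do not prove Peterzil's conjecture, that a strongly minimal set as in Theorem \ref{kinds}(2) interprets a field; see \cite{HOP,EHP,Ca} for work on it. Theorem \ref{kinds} shows that the trichotomy for stable regular types is equivalent to that conjecture.

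Hasson and Onshuus \cite{HO2} coordinatised types by types of rank 1, and made the reduction to strongly minimal sets for stable types of rank 1. Onshuus and Usvyatsov \cite{OU} developed a decomposition theory for \th-domination. Both work up to non-\th-forking extension. In an unstable theory such an extension may place a realisation next to a new parameter, and so does not preserve the type up to equivalence. This is why their results are compatible with Theorem \ref{example}.

Domination of invariant types was introduced in \cite{HHM} and developed by Mennuni \cite{Me1}. Decompositions are known for divisible ordered abelian groups \cite{HHM} and real closed fields \cite{Me2}; see also \cite{AEM}. Those arguments use the order and definable functions, and a reduct need have neither. For o-minimal $T$, prime models are due to Pillay and Steinhorn \cite{PS}, and Proposition \ref{idem} is due to Mennuni \cite{Me2}. Theorem \ref{kinds}(3) should be compared with the asymmetric regular types of \cite{PT} and the $\bigvee$-definable orders of \cite{Si2}.

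\medskip
The paper is organised as follows. In Section \ref{walls} we show that non-orthogonality is always witnessed by \th-forking, and construct prime models. Basic types are studied in Section \ref{basic}, and Theorem \ref{main} is proved in Section \ref{decomp}. Section \ref{stable} deals with stable regular types, and Section \ref{ex} contains the example.

\subsection{Dependent theories of finite rank}

We work in a monster model of $T$. Tuples are finite, parameter sets are small, and $\ind$ denotes \th-independence.

\begin{fact}[{\cite{On}, \cite[\S4]{HO}}]
$T$ is dependent, and $\rk$ is finite and bounded by the o-minimal dimension. The relation $\ind$ is symmetric and has extension, and $a\ind_AB$ if and only if $\rk(a/AB)=\rk(a/A)$. We have $\rk(a/A)=0$ if and only if $a\in\acl(A)$, and $\rk(ab/A)=\rk(a/Ab)+\rk(b/A)$. Every type is independent from its domain over a finite subset. A global $A$-invariant type does not \th-fork over $A$.
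\end{fact}

A definable set is \emph{finite by o-minimal} if it has a definable finite-to-one map onto a definable linear order $I$ whose definable subsets are finite unions of points and intervals. As $T$ eliminates $\exists^\infty$, such an $I$ is dense apart from finitely many points. A type is \emph{strongly stable} if no definable quasi order has an infinite chain among its realisations.

The next fact is the source of all the o-minimality we need. It applies to imaginary sorts because these too are definable in the ambient structure.

\begin{fact}[{\cite[Theorem 1.2]{HO}}]\label{ho}
Every non-algebraic type has a non-algebraic extension that is strongly stable or contains a formula defining a finite by o-minimal set.
\end{fact}

The cardinal $\kappa$ attached to our a-models stays fixed within an argument unless we say otherwise, and \emph{$\kappa$-small} means of size less than $\kappa$. An invariant type used together with an a-model is assumed invariant over a $\kappa$-small subset of it.

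If an invariant type $p$ is attached to $a$, we say that $a$ is \emph{generic} over $B$ when $a\models p|B$. Given a model containing such a $B$, we can conjugate it over $B$ to keep $a$ generic over it. A sequence is \emph{Morley} over $B$ if each term is generic over $B$ and the earlier terms. A pair $(a,b)$ realises $(p\otimes q)|B$ if $b\models q|B$ and $a\models p|Bb$.

\begin{fact}[{\cite[Chapter 2]{Si}, \cite{OP}}]\label{gs}
An invariant type is generically stable if and only if it commutes with itself. In that case it commutes with every invariant type, and its powers are generically stable. It is definable, and it agrees on any given formula with all but finitely many terms of any Morley sequence. Hence the canonical parameters of its definitions are definable from a Morley sequence. If it is $A$-invariant, it is the only $A$-invariant extension of its restriction to $A$.

Every global extension of a strongly stable type is generically stable.
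\end{fact}

The following is known; compare \cite{GOU}.

\begin{lemma}\label{cb}
A generically stable type that does not \th-fork over $A$ is definable over $\acl(A)$.
\end{lemma}

\begin{proof}
Let it be definable over a model $M\supseteq A$. A Morley sequence over $M$ is independent from $M$ over $A$. The canonical parameters lie in $M$ and are definable from the sequence, so they lie in $\acl(A)$.
\end{proof}

Let $p$ be a non-algebraic generically stable type, definable over a model $A$. Let $P$ be the set of realisations of $p|A$, and for $B\supseteq A$ put $\cl(B)=\{x\in P: x\not\models p|B\}$. The type $p$ is \emph{regular} if $p|B\vdash p|Bx$ whenever $x\in\cl(B)$. Then $X\mapsto\cl(BX)$ is a pregeometry on $P$ whose independent tuples are the Morley sequences over $B$ \cite{PT}. We write $\dim(\,\cdot\,/B)$ for its dimension. We call $p$ \emph{locally modular} if this pregeometry is modular when $B$ is some a-model. For types of U-rank 1 this is the usual notion.

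\section{Detecting non-orthogonality}\label{walls}

Suppose that a formula $\psi(x,m)$ splits a type in a way that really depends on $m$. If we move $m$ along a set of rank 1, some $x$ lies on the moving boundary. We show that if $x$ and $m$ were still independent, $\psi$ would have the independence property.

\subsection{The rank 1 case}

\begin{lemma}\label{curve}
Let $q\in S(A)$ be non-algebraic. There are $E\supseteq A$ and $b\models q$ with $\rk(b/E)=1$ such that every formula $\theta(x,y)$ over $E$ has a companion $\theta^*(x,y)$ over $E$ with the following properties.
\begin{enumerate}
\item If $\theta^*(a,b)$ holds and $b\notin\acl(EZ)$, there is $b'\equiv_{EZ}b$ with $b'\notin\acl(EZa)$ and $\theta(a,b')\leftrightarrow\neg\theta(a,b)$.
\item If $S$ is $E$-definable and $\theta^*(S,b)=\emptyset$, then $\theta(S,b)$ is $\acl(E)$-definable.
\end{enumerate}
\end{lemma}

\begin{proof}
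We use Fact \ref{ho}. Suppose first that $q$ has a non-algebraic strongly stable extension. Take one of rank 1, over a model $E$. By Fact \ref{gs} and Lemma \ref{cb}, it has a unique non-algebraic global extension $\fq$, which is $E$-definable. Let $\theta^*(x,y)$ say that $\theta(x,y)$ has the opposite truth value to the one prescribed for $x$ by $\fq$. Then (2) is clear, and for (1) take $b'\models\fq|EZa$.

Otherwise $q$ has an extension $\tp(b/E)$ of rank 1 containing a set $X$ with an $E$-definable finite-to-one map $f$ to an o-minimal order $I$. Choose it so that $b$ has as few conjugates over $Ef(b)$ as possible, and shrink $X$ so that these conjugates form the fibre of $f$ through $b$. By minimality, if $b\notin\acl(EZ)$ then the whole fibre realises $\tp(b/EZ)$. Hence so does the fibre over any $t\equiv_{EZ}f(b)$.

Let $\theta^*(x,y)$ say that every interval around $f(y)$ contains some $t\ne f(y)$ whose fibre has a point $y'$ with $\theta(x,y')\leftrightarrow\neg\theta(x,y)$. In the situation of (1), the set of these $t$ contains an interval with endpoint $f(b)$. Every $EZ$-definable subset of $I$ containing $f(b)$ contains an interval around it. By compactness we can choose such a $t$ with $t\equiv_{EZ}f(b)$ and $t\notin\acl(EZa)$. This gives (1).

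For (2), the $E$-definable set $\{y\in X:\theta^*(S,y)=\emptyset\}$ contains the fibre through $b$. So it contains $f^{-1}(J)$ for an $\acl(E)$-definable dense interval $J\subseteq f(X)$ around $f(b)$. For $a\in S$ and $y\in f^{-1}(J)$, the truth value of $\theta(a,y)$ depends only on $f(y)$ and is locally constant on $J$. It is therefore constant. So $\theta(S,b)$ is the set of $a\in S$ such that $\theta(a,y)$ holds for all $y\in f^{-1}(J)$.
\end{proof}

\subsection{Reducing to the rank 1 case}

\begin{theorem}\label{wall}
Let $B\subseteq A$, let $\pi(x)$ be a partial type over $A$, and suppose that $a\ind_Bm$ for all $a\models\pi$. Then for every $\psi(x,y)$ over $B$, the formula $\psi(x,m)$ is equivalent modulo $\pi$ to a formula over $\acl(A)$.
\end{theorem}

\begin{proof}
Assume that $\pi$ is closed under conjunction. For $S\in\pi$ let $m_S$ be the canonical parameter of the set $\psi(S,m)$. If the conclusion fails, no $m_S$ is in $\acl(A)$. Choose $S$ with $\rk(m_S/A)$ least, put $b=m_S$, and let $\theta(x,b)$ define $\psi(S,m)$. For $S'\subseteq S$ in $\pi$, the element $m_{S'}$ is definable over $Ab$. By minimality it is interalgebraic with $b$ over $A$.

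Apply Lemma \ref{curve} to $\tp(b/A)$. After an automorphism, the realisation it provides is $b$ itself. No $m_{S'}$ is in $\acl(E)$, so by Lemma \ref{curve}(2) and compactness some $a\models\pi$ satisfies $\theta^*(a,b)$.

\begin{claim}\label{flip}
If $z\ind_Bam$, there is $m'\equiv_{Bz}m$ such that $z,a,m'$ are independent over $B$ and $\psi(a,m')\leftrightarrow\neg\psi(a,m)$.
\end{claim}

\begin{proof}
Moving $z$ over $Bam$, we may assume $z\ind_BamE$. Then $b\notin\acl(Ez)$. Take $b'$ from Lemma \ref{curve}(1) with $Z=z$, and choose $m'$ with $m'b'\equiv_{Ez}mb$ and $m'\ind_{Ezb'}a$. Since $\theta(x,b')$ defines $\psi(S,m')$, the truth value changes.

We have $b'\ind_Eza$ because $b'$ has rank 1. Also $m'\ind_{Eb'}z$ because $m\ind_{Eb}z$, so $m'\ind_{Eb'}za$. Thus $m'\ind_Eza$. Together with $z\ind_BEa$ this gives $z\ind_Bam'$. Finally $m'\equiv_Am$, so the hypothesis of the theorem holds for $m'$, and $a\ind_Bm'$.
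\end{proof}

Let $a_1,\dots,a_n$ be realisations of $\tp(a/Bm)$, independent over $Bm$. Then $a_1,\dots,a_n,m$ are independent over $B$. Apply the claim to $(a_i,m)$, with $z$ consisting of the other $a_j$. This changes the truth value of $\psi(a_i,\cdot)$. It keeps the type of each other pair $(a_j,m)$ over $B$, and it keeps the independence of the whole tuple. So we can go on to change any other index. All $2^n$ patterns occur, and $\psi$ has the independence property, a contradiction.
\end{proof}

\begin{corollary}\label{unique}
If a type over $A=\acl(A)$ has no \th-forking extension to $B\supseteq A$, then it has a unique extension to $B$. In particular, two types over an a-model $M$ are orthogonal if and only if any two realisations are independent over $M$.
\end{corollary}

\subsection{Prime models}

From now on a type over $D$ is \emph{isolated} if it is implied by a $\kappa$-small set of its formulas.

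\begin{remark}\label{acl}
If $B\subseteq D$ is $\kappa$-small and $\tp(a/\acl(B))\vdash\tp(a/D)$, then $\tp(a/D)$ is isolated. Indeed, the type over $D$ of an enumeration of $\acl(B)$ is implied by one formula for each of its finite subtuples.
\end{remark}

\begin{proof}[Proof of Theorem \ref{prime}(1),(2)]
Let $\pi$ be a partial type over a $\kappa$-small subset of $D$. Choose $a\models\pi$ with $\rk(a/D)$ least. Take a $\kappa$-small $B\subseteq D$ containing the parameters of $\pi$, with $a\ind_BD$. By minimality $\tp(a/\acl(B))$ has no \th-forking extension to $\acl(D)$. By Corollary \ref{unique} and Remark \ref{acl}, $\tp(a/D)$ is isolated.

So over any set we can construct a $\kappa$-saturated model by successively realising isolated types. As $\kappa$ is regular, such a model is prime among $\kappa$-saturated models, and all its tuples have isolated types over the set \cite[Chapter IV]{Sh}. This proves (1), and $M[a]$ will always be constructed in this way.

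For (2), let $\varphi$ be a consistent formula over $D=\acl(D)$. There are a finite $B\subseteq D$ and a consistent $\psi\vdash\varphi$ over $B$ such that no completion of $\psi$ over $D$ \th-forks over $B$. Otherwise we would build an infinite \th-forking chain. By hypothesis $\psi$ has a completion over $\acl(B)$ isolated by one formula. By Corollary \ref{unique} that formula implies a complete type over $D$. The usual construction now gives a prime model.
\end{proof}

\section{Finding a type of least rank}\label{basic}

\subsection{Basic types}

In this subsection $M$ is an a-model.

\begin{lemma}\label{persist}
Suppose that $p\in S(M)$ has a unique extension to $D\supseteq M$. If $\tp(d/D)$ is isolated, then $p$ has a unique extension to $Dd$. Hence a type orthogonal to $\tp(a/M)$ has a unique extension to $M[a]$, and is not realised there unless it is algebraic.
\end{lemma}

\begin{proof}
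Let $r$, over a $\kappa$-small $D_0\subseteq D$, isolate $\tp(d/D)$. If there are two extensions, then there are $c\models p$, $e\in D$ and $d_1,d_2\models r$ that disagree on a formula $\varphi(c,y,e)$. As $p\vdash\tp(c/D_0e)$, the latter type is realised by some $m\in M$. Then two realisations of $r$ disagree on $\varphi(m,y,e)$, which is absurd.
\end{proof}

\begin{lemma}\label{key}
Let $N\supseteq M$ be an a-model such that every element of $N\setminus M$ has rank at least $n$ over $M$. Let $A\subseteq M$ and $A\subseteq C\subseteq N$ be $\kappa$-small. Suppose that $s\in S(\acl(C))$ is not realised in $M$, and that its realisations have rank at most $n$ over $A$. Then $s$ implies a complete type over $M$.
\end{lemma}

\begin{proof}
Suppose that $x\models s$, $m\in M$ and $x\nind_Am$. Realising $\tp(x/\acl(C)m)$ in $N$ gives an element outside $M$ of rank less than $n$, which is impossible. So Theorem \ref{wall} applies to every formula over $M$.
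\end{proof}

\begin{lemma}\label{transfer}
Let $p=\tp(c/M)$ have rank $n>0$.
\begin{enumerate}
\item $p$ is basic if and only if no element of $M[c]\setminus M$ has rank less than $n$ over $M$.
\item Let $p$ be basic and let $A\subseteq M$ be $\kappa$-small with $c\ind_AM$. Suppose that $B\supseteq A$ and that every tuple from $B$ has a conjugate in $M$ over $Ac$. Then $b\ind_Bc$ whenever $\rk(b/B)<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
One direction of (1) is Lemma \ref{persist}. Assume now that $M[c]\setminus M$ has no element of rank less than $n$. We prove the conclusion of (2). The case $B=M$, with Corollary \ref{unique}, then gives the other direction of (1).

Suppose that $\rk(b/B)<n$ and $b\nind_Bc$. Take a tuple $e$ from $B$ with $bc\ind_{Ae}B$. There are $e'\in M$ and $b'\in M[c]$ with $b'e'\equiv_{Ac}be$. Then $b'\nind_{Ae'}c$, so $b'\notin M$. But $\rk(b'/M)<n$, a contradiction.
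\end{proof}

The next theorem says that basic types behave like the strongly regular types of stability theory.

\begin{theorem}\label{rk}
Let $p\in S(M)$ be basic and let $N\supseteq M$ be an a-model. Then $p$ is realised in $N$ or has a unique extension to $N$.
\end{theorem}

\begin{proof}
Let $n=\rk(p)$. Let $D$ be maximal such that $M\subseteq D\subseteq N$ and $p$ has a unique extension $p'$ to $D$. By Lemma \ref{persist} and the density of isolated types, $D$ is an a-model. Suppose $D\ne N$.

For $c\models p$ and $e\in D$ we have $\tp(e/M)\vdash\tp(e/Mc)$. So $e$ has a conjugate in $M$ over $Ac$ for any $\kappa$-small $A\subseteq M$. By Lemma \ref{transfer}(2) and Corollary \ref{unique}, $p'$ is basic. By maximality $p'$ is not orthogonal to $\tp(b/D)$ for any $b\in N\setminus D$. Hence all these $b$ have rank at least $n$ over $D$.

Fix such a $b$. Choose $c\models p'$ with $c\nind_Db$, and a $\kappa$-small $A\subseteq D$ with $cb\ind_AD$. The type $\tp(c/\acl(Ab))$ is not realised in $D$. By Lemma \ref{key} it implies $p'$, and it is realised in $N$.
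\end{proof}

\begin{corollary}\label{resolve}
A basic type over $M$ is non-orthogonal to $\tp(a/M)$ if and only if it is realised in $M[a]$. If $a\notin M$, there is $c\in M[a]$ such that $\tp(c/M)$ is basic and $a\nind_Mc$.
\end{corollary}

\begin{proof}
The first statement follows from Lemma \ref{persist} and Theorem \ref{rk}. For the second, let $p$ be the type of an element of $M[a]\setminus M$ of least rank. It is basic by Lemma \ref{transfer}(1), and is not orthogonal to $\tp(a/M)$. Take $c'\models p$ with $c'\nind_Ma$, and a $\kappa$-small $A\subseteq M$ with $c'a\ind_AM$. By Lemma \ref{key}, $\tp(c'/\acl(Aa))\vdash p$. Let $c$ realise this type in $M[a]$.
\end{proof}

Since $\rk(a/M[c])<\rk(a/M)$, Theorem \ref{prime}(3) follows by induction.

\subsection{Invariant types}

The next lemma is essentially contained in \cite{Me1}.

\begin{lemma}\label{lift}
Let $q$ be invariant, let $b\models q|M$, and let $\tp(d/Mb)$ be isolated. Then $\tp(d/Mb)\vdash\tp(d/Bb)$ whenever $B\supseteq M$ and $b\models q|B$. Thus $\tp(bd/M)$ extends to an invariant type $\hat q\le q$, and $bd\models\hat q|B$ for all such $B$. If $q$ is generically stable, so is $\hat q$.
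\end{lemma}

\begin{proof}
Choose a $\kappa$-small $A\subseteq M$ over which $q$ is invariant, with $\tp(d/Ab)\vdash\tp(d/Mb)$. For $e\in B$ take $e'\in M$ with $e'\equiv_Ae$. Then $e'b\equiv_Aeb$, so $\tp(d/Ab)$ decides $\varphi(y,b,e)$ just as it decides $\varphi(y,b,e')$.

Suppose that $q$ is generically stable and that $b_1d_1,b_2d_2$ is a Morley pair for $\hat q$ over $B$. As $q$ commutes with $\hat q$, $b_1$ is generic over $Bb_2d_2$. Hence so is $b_1d_1$, and $\hat q$ commutes with itself.
\end{proof}

\begin{remark}\label{calculus}
It follows that, for invariant types, $q\ge p$ if and only if $p|M$ is realised in $M[b]$, where $b\models q|M$ and $M$ is any sufficiently large and saturated a-model. Also $p\perp q$ if and only if $p|M\perp q|M$. We use the following rules freely.
\begin{enumerate}
\item If $p\ge p'$ then $p\otimes s\ge p'\otimes s$, by Lemma \ref{lift}.
\item If $p\perp q$ and $q\ge q'$ then $p\perp q'$, by Lemma \ref{persist}.
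\item If $p\perp q$ and $p\perp q'$ then $p\perp q\otimes q'$. To see this, pass first to a prime model over a realisation of $q'$.
\item Orthogonal types commute.
\end{enumerate}
\end{remark}

\begin{lemma}\label{low}
Let $p$ be $A$-invariant of rank $n$, and suppose that $p|M$ is basic for one a-model $M\supseteq A$. If $B\supseteq A$, $c\models p|B$ and $\rk(b/B)<n$, then $c\models p|Bb$. In particular $p$ is basic.
\end{lemma}

\begin{proof}
After an automorphism over $B$, we have $c\models p|MB$. Lemma \ref{transfer}(2) then gives $b\ind_Bc$. This holds for every $c\models p|B$, so by Corollary \ref{unique} the type $p|\acl(B)$ has a unique extension to $\acl(B)b$. Finally, $p|B\vdash p|\acl(B)$ by invariance.
\end{proof}

By Corollary \ref{resolve}, a basic invariant type is dominated by every invariant type that is not orthogonal to it. So two basic invariant types are orthogonal or equivalent. A basic invariant type that is not generically stable is orthogonal to all generically stable types, by Lemma \ref{lift}.

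\begin{proposition}\label{regular}
A generically stable basic type is regular.
\end{proposition}

\begin{proof}
Let $p$ be definable over the model $A$. Suppose that $x\in\cl(B)$, $y\models p|B$ and $y\not\models p|Bx$. Choose $\kappa>|B|+|T|$ and an a-model $M\supseteq B$ with $y\models p|M$. We may realise $\tp(x/By)$ in $M[y]$, so assume $x\in M[y]$. Then $x\notin M$, so $\rk(x/M)\ge\rk(p)=\rk(x/A)$. By Lemma \ref{lift}, $\tp(x/M)$ extends to a generically stable type. This type is $A$-definable by Lemma \ref{cb}, so it is $p$. That contradicts $x\in\cl(B)$.
\end{proof}

Now let $p$ be basic, invariant and not generically stable, and fix an a-model $A$ for it. Since $p$ does not commute with itself, there is a formula $\varphi$ over $A$ such that
\begin{equation}\label{asym}
\varphi(x,y)\wedge\neg\varphi(y,x)\quad\text{whenever $(x,y)$ is Morley over $A$.}
\end{equation}

\begin{proposition}\label{cut}
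Let $B\supseteq A$ and $x\models p|A$.
\begin{enumerate}
\item If $x\models p|B$, then $p|Ax\vdash p|B$.
\item If $x\not\models p|B$, then $p|B\vdash p|Ax$.
\end{enumerate}
Consequently $p$ is of the third kind in Theorem \ref{kinds}.
\end{proposition}

\begin{proof}
In both parts, $M$ will be a $\lambda$-saturated model containing $B$, for a regular $\lambda>|B|$.

(1) Choose $M$ with $x\models p|M$. By \eqref{asym}, $p|\acl(Ax)$ is not realised in $M$. Lemma \ref{key}, applied in $M[x]$, shows that it implies $p|M$.

(2) Suppose that $y\models p|B$ and $y\not\models p|Ax$, and choose $M$ with $y\models p|M$. Take a $\kappa$-small model $A_0\prec A$ over which $p$ is invariant, with $y\not\models p|A_0x$. The type $\tp(x/\acl(A_0y))$ is not realised in $M$, so it implies $\tp(x/M)$ by Lemma \ref{key}.

Given $m\in B$, choose $m'\in A$ with $m'\equiv_{A_0}m$. These have the same Lascar type over $A_0$, and $y$ realises an $A_0$-invariant type over $M$. So they have the same type over $\acl(A_0y)$, and therefore $xm\equiv_{A_0}xm'$. As $x\models p|A$, we get $x\models p|B$, a contradiction.

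By (1) and (2), the condition $p|Ay\vdash p|Ax$ defines a total preorder on the realisations of $p|A$. Its strict part is the relation $y\models p|Ax$. This is a type over $A$, so the associated equivalence relation is relatively $\bigvee$-definable. By (2), the realisations of $p|B$ form a final segment.
\end{proof}

\section{Decomposing an invariant type}\label{decomp}

We need a variant of Corollary \ref{unique} over bases that are not algebraically closed.

\begin{lemma}\label{split}
Let $q$ be invariant, $M$ an a-model, $B\supseteq M$ and $b\models q|B$. If every realisation of $\tp(a/Mb)$ is independent from $B$ over $Mb$, then $\tp(a/Mb)\vdash\tp(a/Bb)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lift}, every automorphism over $Mb$ agrees on $\acl(Mb)$ with one over $Bb$. So any $a'\equiv_{Mb}a$ can be moved over $Bb$ to a realisation of $\tp(a/\acl(Mb))$. Now apply Corollary \ref{unique}.
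\end{proof}

\subsection{Unstable basic types are idempotent}

\begin{proposition}\label{idem}
If $p$ is basic, invariant and not generically stable, then $p\sim p\otimes p$.
\end{proposition}

\begin{proof}
Let $n=\rk(p)$, and let $A$ and $\varphi$ be as in \eqref{asym}. Take $\kappa>|A|$ and an a-model $M\supseteq A$. Suppose that $p\not\ge p\otimes p$. Then
\begin{equation}\label{fail}
p|Mx\nvdash p|Mux\quad\text{for some $u$ and some $x\models p|Mu$.}
\end{equation}
The idea is that \eqref{fail} yields Morley pairs over small sets that are dependent over $M$. We use these to place two conjugate points on opposite sides of a cut that cannot separate them.

\emph{Step 1. For every $\kappa$-small $B$ with $A\subseteq B\subseteq M$ there are $u\in M$ and a pair $(x,y)$, Morley over $B$, such that $x\models p|Bu$, $\rk(y/Bux)<n$ and $\rk(x/Buy)<n$.}

By \eqref{fail} and Lemma \ref{split} there are $u$, $x\models p|Mu$ and $y\models p|Mx$ with $y\nind_{Mx}u$. Add a finite part of $M$ to $u$ so that $\rk(y/Bux)<n$, and conjugate $u$ into $M$ over $B$. By Proposition \ref{cut}(1), $y\models p|Bu$. Additivity of rank gives the last inequality.

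\emph{Step 2. There is a Morley sequence $(\bar z,x)$ over $M$ with $p|Mx\nvdash p|M\bar zx$.}

Suppose not, and take $u,x$ as in \eqref{fail}. Choose a finite Morley sequence $\bar z$ over $M$ with $\rk(u/M\bar z)$ least. Moving $\bar z$ over $Mu$, we may assume $x\models p|Mu\bar z$. Let $y\models p|Mx$. Then $(\bar z,x,y)$ is Morley over $M$. By minimality, no realisation of $\tp(u/M\bar z)$ depends on $xy$ over $M\bar z$. So $\tp(u/\acl(M\bar z))$ has a unique extension to $\acl(M\bar z)xy$, and it must be the one making $(x,y)$ Morley over $Mu\bar z$. This contradicts \eqref{fail}.

\emph{Step 3.} Take $\bar z$ as in Step 2 of least length, and write $\bar z=(\bar v,z)$. By minimality $p|Mx\vdash p|M\bar vx$. So by Corollary \ref{unique} there is $y\models p|M\bar vx$ with $y\nind_{M\bar vx}z$. Fix a $\kappa$-small $B$, with $A\subseteq B\subseteq M$, such that $y\nind_{B\bar vx}z$.

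We first find a point $z^-$ and a $\kappa$-small $B_2$, with $B\subseteq B_2\subseteq M$, such that
\[
z^-\models p|B\bar v,\qquad\rk(z^-/B_2\bar v)<n.
\]
If $\bar v$ is empty, take $z^-\in M$ and $B_2=Bz^-$. Otherwise let $v$ be the last term of $\bar v$. By minimality $p|Mv\vdash p|M\bar v$, so $p|B_1v\vdash p|B\bar v$ for some $\kappa$-small $B_1$ with $B\subseteq B_1\subseteq M$. Apply Step 1 to $B_1$, with $v$ as the first point of the pair. Let $z^-$ be the second point and $B_2=B_1u$.

We next find $z^+$ such that
\[
z^+\models p|M\bar z,\qquad x\models p|B_2\bar vz^+,\qquad\rk(z^+/Mx)<n.
\]
By minimality there is a $\kappa$-small $B_3$, with $B_2\subseteq B_3\subseteq M$, such that $p|B_3w\vdash p|B_2\bar vw$ for $w\models p|M\bar v$. Apply Step 1 to $B_3$, with some $z^+\models p|M\bar z$ as the first point. By Proposition \ref{cut}(1) the second point realises $p|M\bar z$. After an automorphism over $M\bar z$, it is $x$.

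By Lemma \ref{low}, the sequence $(\bar v,z^-,z^+,x,y)$ is Morley over $B$, and $y\models p|M\bar vxz^-z^+$. Put $C=B\bar vxy$. The pair $z^-,z^+$ extends to an infinite $C$-indiscernible sequence, so
\begin{equation}\label{conj}
z^-\equiv_{\acl(C)}z^+.
\end{equation}
Lemma \ref{low} also gives $z\models p|M\bar vz^-$. So by \eqref{asym} we have $\varphi(z^-,z)\wedge\neg\varphi(z^+,z)$.

Let $M^*\supseteq M\bar vxz^-z^+$ be an a-model with $y\models p|M^*$. The type $s=\tp(z/\acl(C))$ is not realised in $M^*$, because $y\nind_{B\bar vx}z$. By Lemma \ref{key}, applied in $M^*[y]$, it implies a complete type over $M^*$. So $s(t)\vdash\varphi(z^-,t)\wedge\neg\varphi(z^+,t)$. This contradicts \eqref{conj}.
\end{proof}

\subsection{Lowering the rank}

Let $\CD$ be the class of invariant types dominated by a finite, possibly empty, product of basic invariant types.

\begin{lemma}\label{closed}
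If $q,s\in\CD$ then $q\otimes s\in\CD$.
\end{lemma}

\begin{proof}
By Remark \ref{calculus}(1) we may assume that $q$ is a product of basic types. Fix a large a-model $M$. Among all products $t$ of basic types, $e\models t|M$ and $d\models s|M$ with $\tp(d/Me)$ isolated, choose these with $\rk(d/Me)$ least. Take a $\kappa$-small $A\subseteq M$ with $d\ind_{Ae}M$ and $\tp(d/Ae)\vdash\tp(d/Me)$.

Let $b\models q|Me$. No realisation of $\tp(d/Me)$ depends on $b$ over $Me$. Otherwise we could find one in $M[be]$, contradicting minimality. By Corollary \ref{unique}, $\tp(d/\acl(Ae))$ has a unique extension to $\acl(Me)b$. Hence $b\models q|Med$, and $\tp(d/Meb)$ is isolated by Remark \ref{acl}. Thus $q\otimes t\ge q\otimes s$.
\end{proof}

\begin{proposition}\label{dominated}
Every invariant type belongs to $\CD$.
\end{proposition}

\begin{proof}
Let $p$ be invariant over a $\kappa$-small set. Consider all $q\in\CD$, all a-models $M$ for $p$ and $q$, and all $a\models p|M$ and $b\models q|M$. Let $k$ be the least value of $\rk(a/Mb)$, and fix $q$ for which it is attained. We show that $q\ge p$. Note that $\tp(ab/M)\cup p\cup q$ is always consistent, since every tuple has a conjugate in $M$ over any $\kappa$-small subset of $M$.

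Call $(M,a,b,u)$ a \emph{witness} if
\[
a\models p|M,\qquad b\models q|Mu,\qquad\rk(a/Mbu)<\rk(a/Mb)=k.
\]
Suppose there is no witness, and take $M,a,b$ attaining $k$. By Lemma \ref{split}, $\tp(ab/M)\cup q$ implies a complete global type. That type contains $p$, and we are done.

Otherwise choose a witness with $\rk(u/M)$ least. Choose $M[u]$ with $b$ generic over it. By Corollary \ref{resolve} there is $c\in M[u]$ of basic type with $u\nind_Mc$. Let $M_1=M[c]\subseteq M[u]$. If $a\models p|M_1$, then $\rk(a/M_1b)=k$ by the choice of $k$, so $(M_1,a,b,u)$ is a witness with $\rk(u/M_1)$ smaller. Hence $a\not\models p|M_1$. This has two consequences.

First, $p|M$ is not orthogonal to $\tp(c/M)$, by Lemma \ref{persist}. So $\tp(c/M)$ is realised in $M[a]$. By Lemmas \ref{lift} and \ref{low} it extends to a basic invariant type. Therefore the type over $M$ of each $d\in M_1$ extends to a member of $\CD$.

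Second, $\tp(a/Mb)$ has at least two extensions to $M_1b$, since one of them contains $p|M_1$. By Lemma \ref{split} there are $a'\equiv_{Mb}a$ and $d\in M_1$ with $\rk(a'/Mbd)<k$. If $s\in\CD$ extends $\tp(d/M)$, then $bd\models(q\otimes s)|M$. As $q\otimes s\in\CD$ by Lemma \ref{closed}, this contradicts the choice of $k$.
\end{proof}

\subsection{Removing redundant factors}

Call a product $\bigotimes_Cp_C^{(n_C)}$ \emph{reduced} if $n_C\le1$ whenever $p_C$ is not generically stable. Any two factors of a reduced product commute.

\begin{lemma}\label{reduced}
Every finite product of basic types is equivalent to a reduced one.
\end{lemma}

\begin{proof}
By induction and Remark \ref{calculus}(1), it is enough to treat $t\otimes q$ with $t$ reduced and $q$ basic. Let $C$ be the class of $q$, and write $t=p_C^{(n)}\otimes t'$ with $t'\perp q$. Up to the order of the variables, $t\otimes q$ is $(p_C^{(n)}\otimes q)\otimes t'$. If $q$ is generically stable or $n=0$, the bracket is $q\otimes p_C^{(n)}\sim p_C^{(n+1)}$. Otherwise it is $p_C\otimes q\sim q\otimes q\sim p_C$, by Proposition \ref{idem}. Apply Remark \ref{calculus}(1) again.
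\end{proof}

Define $m_C(p)$ to be the supremum of the $n$ such that $p\ge p_C^{(n)}$, where $n\le1$ if $p_C$ is not generically stable. This is monotone under domination, and it is zero exactly when $p\perp p_C$.

\begin{lemma}\label{mult}
The numbers $m_C$ are finite and additive as in Theorem \ref{main}, and on a reduced product they are the exponents. If $g=p_C$ is generically stable, $M$ is large and $a\models p|M$, then in the pregeometry of $g$ we have $\dim(\cl(M[a])/M)=m_C(p)$.
\end{lemma}

\begin{proof}
If $p_C$ is not generically stable, additivity is Remark \ref{calculus}(2),(3). So let $g=p_C$ be generically stable, and hence regular. For any $a$ realising an invariant type over $M$ we have
\begin{equation}\label{clprime}
\cl(M[a])=\cl(Ma).
\end{equation}
Indeed, if $x\models g|Ma$ then $a$ is generic over $Mx$. By Lemma \ref{lift} so is $ad$, for any $d\in M[a]$, and so $x\models g|Mad$. In particular $m_C(g)=1$.

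Suppose that $m=m_C(p)$ is finite. Take a Morley sequence $\bar c$ for $g$ over $M$, of length $m$, in $M[a]$, and take $M[\bar c]\subseteq M[a]$. The type $g|M[\bar c]$ is not realised in $M[a]$. By Theorem \ref{rk} and \eqref{clprime}, $\cl(M[a])=\cl(M[\bar c])=\cl(M\bar c)$, which has dimension $m$.

Suppose that $m'=m_C(s)$ is also finite. By Remark \ref{calculus}(1) and commutation,
\[
p\otimes s\ge g^{(m)}\otimes s\sim s\otimes g^{(m)}\ge g^{(m+m')}.
\]
Conversely, if $e\models s|M$ and $a\models p|M[e]$, then $\cl(M[e][a])$ has dimension $m+m'$ over $M$. So $m_C(p\otimes s)=m+m'$. This computes $m_C$ on reduced products. Finiteness in general now follows from Proposition \ref{dominated} and Lemma \ref{reduced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q=\bigotimes p_C^{(n_C)}$ be a reduced product dominating $p$, with as few factors as possible. Then $n_C\ge m_C(p)$ for all $C$. If equality always holds then $p\ge q$, since distinct classes are orthogonal. The remaining assertions then follow from Lemma \ref{mult}.

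So suppose that $n_C>m_C(p)$ for some $C$. Take a large $M$, $b\models q|M$, and $a\in M[b]$ realising $p|M$. Either $p_C\perp p$, or $p_C$ is generically stable and Lemma \ref{mult} applies. In both cases one of the factors $c$ of $b$ in the class $C$ is generic over $Ma$. Moreover, every type dominated by $p_C$ commutes with $p$.

Write $b=(b',c)$, where $b'\models q'|Mc$ and $q'$ is the product of the other factors. Choose a $\kappa$-small $A\subseteq M$ over which all these types are invariant, with $\tp(a/Ab)\vdash\tp(a/Mb)$. Let $r(x,y,z)=\tp(ab'c/A)$, and let $m\in M$ realise $p_C|A$. We claim that the consistent type $q'(y)\cup r(x,y,m)$ implies $p(x)$. This will contradict the choice of $q$.

Let $u$ be any tuple, and let $(a_0,b_0)$ satisfy $r(x,y,m)$ with $b_0\models q'|Amu$. Choose $M[c]$ with $b'$ generic over it, and $u^*\in M[c]$ with $cu^*\equiv_Amu$. There is $a^*$ with $a^*b'cu^*\equiv_Aa_0b_0mu$. Then $a^*\equiv_{Mb}a$, so $c$ is generic over $Ma^*$. By Lemma \ref{lift}, so is $cu^*$, for a type dominated by $p_C$. That type commutes with $p$, so $a^*\models p|Mcu^*$. Therefore $a_0\models p|Amu$, as required.
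\end{proof}

\section{Stable regular types}\label{stable}

Let $p$ be a generically stable regular type, definable over a model $A_0$, and let $P$ be the set of realisations of $p|A_0$. In this section all parameter sets contain $A_0$. We adapt the use of $p$-weight and canonical bases from the work of Buechler and Hrushovski; see \cite[Chapters 2 and 7]{Pi}.

\subsection{Preliminaries}

If $a\in\acl(A_0\bar x)$ for a tuple $\bar x$ from $P$, define the \emph{weight}
\[
w(a/B)=\dim(\bar x/B)-\dim(\bar x/Ba).
\]
Enlarging $\bar x$ adds the same amount to both terms, so this does not depend on $\bar x$. Weight agrees with $\dim$ on $P$, is determined by a finite part of $B$ over $A_0$, and satisfies $w(ab/B)=w(a/Bb)+w(b/B)$.

Weight does not increase when $B$ grows to $B'$, because we can move $\bar x$ over $Ba$ to arrange $\dim(\bar x/B'a)=\dim(\bar x/Ba)$. It follows that adding to $B$ an element of weight $0$ over $B$ changes no weights.

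\begin{lemma}\label{drop}
If $M$ is an a-model and $w(a/M)>0$, there is $s\models p|M$ with $w(a/Ms)<w(a/M)$, that is, with $s\in\cl(Ma)$.
\end{lemma}

\begin{proof}
Take a $\kappa$-small $A\subseteq M$ with $w(a/A)=w(a/M)$. Let $\xi_1,\dots,\xi_k$ be a basis of $\bar x$ over $A$, so that $w(a/A\bar\xi)=0$. Let $j$ be least with $w(a/A\xi_{\le j})<w(a/A)$. Then $\xi_{<j}$ is Morley over $Aa$.

The model $M$ contains a Morley sequence of length $\kappa$ for $p^{(j-1)}$ over $A$. By Fact \ref{gs}, some term of it is generic over $Aa$. So after an automorphism over $Aa$ we may assume $\xi_{<j}\in M$. Then $s=\xi_j$ lowers the weight of $a$ over $M$. In particular $s\notin\cl(M)$.
\end{proof}

\subsection{Finding a type of U-rank 1}

\begin{theorem}\label{dichotomy}
If $p$ is not locally modular, it is non-orthogonal to the generic type of a non-locally modular strongly minimal set.
\end{theorem}

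Fix an a-model $M$. For $B=\acl(B)\supseteq M$ and a pair $u=(x,y)$ from $P$, call $\tp(u/B)$ a \emph{curve} if
\[
\dim(u/M)=2,\quad x\notin\cl(B),\quad y\in\cl(Bx),\quad\cl(Mu)\cap\cl(B)=\cl(M).
\]
Curves exist, because the pregeometry over $M$ is not modular.

An extension of a curve to $B'=\acl(B')$ in which $x$ stays generic is again a curve. Indeed, if $s\in\cl(Mu)\cap\cl(B')$ then $\dim(u/Bs)\ge\dim(u/B')=\dim(u/B)$, which forces $s\in\cl(B)$.

\begin{claim}\label{stationary}
A curve $\tp(u/B)$ of least rank has a generically stable $B$-definable extension $\fq$. If $B'\supseteq B$ and $x\models p|B'$, then $u\models\fq|B'$.
\end{claim}

\begin{proof}
Take a regular $\lambda>|B'|$ and a $\lambda$-saturated $M'\supseteq B'$ with $x\models p|M'$. By minimality, every $y'\equiv_{Bx}y$ is independent from $M'$ over $Bx$. So $\tp(y/M'x)$ is $\lambda$-isolated, by Corollary \ref{unique} and Remark \ref{acl}. By Lemma \ref{lift}, $\tp(u/M')$ extends to a generically stable type. This type is $B$-definable by Lemma \ref{cb}. It is therefore the unique $B$-invariant extension of $\tp(u/B)$, and does not depend on $B'$.
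\end{proof}

Fix such $u$ and $\fq$. Let $t$ be a finite tuple of canonical parameters of $\fq$ over which $\fq$ does not \th-fork. Then $\fq$ is $\acl(t)$-definable. The tuple $t$ is definable from a Morley sequence for $\fq$, so it has a weight.

We have $\dim(u/Mt)=1$, since otherwise $\fq$ would agree with the square of $p$ over $\acl(Mt)$ and so be equal to it. Thus $\fq|\acl(Mt)$ is also a curve of least rank, and we may assume $B=\acl(Mt)$.

By additivity $w(t/M)>0$, so Lemma \ref{drop} gives $s\in\cl(Mt)\setminus\cl(M)$. If $w(t/Mu)=0$ then $s\in\cl(Mu)$, contrary to the definition of a curve. Hence $w(t/Mu)>0$. The main point is that weight remains positive until $t$ becomes algebraic.

\begin{claim}\label{positive}
Every non-algebraic extension of $\tp(t/Mu)$ has positive weight.
\end{claim}

\begin{proof}
Suppose that $E\supseteq Mu$, $t\notin\acl(E)$ and $w(t/E)=0$. We first replace $E$ by a tuple from $P$. Take $\bar y$ from $P$ with $t\in\acl(A_0\bar y)$. After adding to $E$ a basis of $\bar y$ over $Et$, we may assume $\bar y\subseteq\cl(E)$. Let $(t_i\bar y_i)$ be a long sequence of realisations of $\tp(t\bar y/E)$, independent over $E$. By Fact \ref{gs}, $\cl(E)$ has dimension at most $|E|+|T|$ over $M$. So $\bar y_i\subseteq\cl(M\bar y_{<i})$ for some $i$, while $t_i\notin\acl(E\bar y_{<i})$. Moving $t_i$ to $t$ over $E$, we obtain a finite tuple $e\supseteq u$ from $P$ with
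\[
t\notin\acl(Me),\qquad w(t/Me)=0.
\]

Let $\bar\xi\subseteq e$ be a basis of $e$ over $Mt$ containing $x$. Among all $D\supseteq M$ with $w(t/D)=0$, choose one with $\rk(t/D)$ greatest. Moving $D$ over $Mt$, we may assume that $\bar\xi$ is Morley over $Dt$ and that $e\ind_{Mt\bar\xi}D$.

We show that $t\notin\acl(De)$. Suppose otherwise, and take $t'\equiv_{Me}t$ with $t'\ind_{Me}D$. The weights $w(t/D\bar\xi)$, $w(e/D\bar\xi t)$ and $w(t'/De)$ all vanish, so $w(t'/D\bar\xi)=0$. Put $\rho=\rk(e/Mt\bar\xi)=\rk(e/Mt'\bar\xi)$. Then
\[
\rk(t'/D\bar\xi)+\rho\ \ge\ \rk(et'/D\bar\xi)\ >\ \rk(e/D\bar\xi)\ =\ \rk(et/D\bar\xi)\ =\ \rk(t/D)+\rho.
\]
As $t'\equiv_Mt$, this contradicts the choice of $D$.

So there is an automorphism $\sigma$ fixing $De$ with $\sigma t\ne t$. Both $t$ and $\sigma t$ have weight $0$ over $D$, so $x$ is generic over $B'=\acl(M,t,\sigma t)$. By Claim \ref{stationary}, $u$ realises both $\fq|B'$ and $\sigma\fq|B'$. These are generically stable and $B'$-definable, so $\sigma\fq=\fq$. But then $\sigma t=t$, a contradiction.
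\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Choose a non-algebraic extension $r$ of $\tp(t/Mu)$ of least weight. We may take it to have rank 1 and to be over an a-model $E$. Let $E'\supseteq E$ be an a-model, and let $t'\models r$ with $t'\notin E'$. By Claim \ref{positive} and Lemma \ref{drop}, some $s\models p|E'$ lowers the weight of $t'$ over $E'$. By minimality, $t'\in\acl(E's)$.

So $\tp(t'/E')$ extends to a generically stable type, by Lemma \ref{lift}, and that type is $E$-definable, by Lemma \ref{cb}. Thus $r$ has a unique non-algebraic global extension. It is a stable type of U-rank 1, and it is not orthogonal to $p$.

Since $t'\in\acl(E's)$, we have $w(t'/E')=1$ and $w(s/E't')=0$. By homogeneity, every $s\models p|E'$ is matched in this way with a realisation of $r$. By Claim \ref{positive}, the weight over $E'$ of a tuple of realisations of $r$ is its $\acl$-dimension. So the geometries of $p$ and $r$ over $E'$ are isomorphic, and $r$ is not locally modular.

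By \cite{HO2}, a non-trivial stable type of rank 1 in a dependent theory of finite rank contains a formula defining a stable set. That set has finite U-rank \cite[\S4]{HO}. By Buechler's theorem \cite{Bu}, a non-locally modular type of U-rank 1 in it has Morley rank 1. So $r$ is the generic type of a strongly minimal set.
\end{proof}

Types of rank 1 are basic. So Theorem \ref{kinds} follows from Theorem \ref{dichotomy} and Propositions \ref{regular} and \ref{cut}.

\section{An unstable type that is not o-minimal}\label{ex}

\subsection{The example}

We prove Theorem \ref{example} using the causal order of a cylinder. Let $\Lambda$ be a saturated elementary extension of $(\mathbb R,+,<,1)$. Order $X=\Lambda\times[0,1)$ by
\[
(h,\theta)\le(h',\theta')\iff h'-h\ge d(\theta,\theta'),
\]
where $d$ is the distance on a circle of length 1. We work in the pure partial order $(X,\le)$.

Let $O$ be the convex hull of $\mathbb Z$ in $\Lambda$. The connected components of the incomparability graph are the sets on which $h$ is constant modulo $O$. Thus $X$ is an ordered sum of isomorphic components along the saturated dense order $\Lambda/O$. Every automorphism of $\Lambda/O$ lifts to $X$, and every automorphism of one component extends by the identity.

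In the coordinates $\alpha=h+\theta$ and $\beta=h-\theta$, a component is $O^2/\mathbb Z(1,-1)$ with the order induced by the product order. So we may act on either coordinate by any increasing bijection of $O$ that commutes with adding $1$.

All points above the components meeting a given small set are therefore conjugate over that set. They define a $\emptyset$-invariant type $p$. It is not generically stable, as its Morley sequences are increasing. Let $M$ be an a-model and $c=(\alpha,\beta)\models p|M$. Every point in the component of $c$ realises $p|M$.

\begin{claim}
$\rk(p)=2$.
\end{claim}

\begin{proof}
The rank is at most $\dim X=2$. Take $c'=(\alpha',\beta')$ with $\alpha<\alpha'<\alpha+\frac14$ and $\beta-\frac14<\beta'<\beta$. The point $e=(\alpha,\beta')$ is one of the two maximal lower bounds of $c$ and $c'$, so $e\in\acl(cc')$. Moving $\beta'$ shows that $e\notin\acl(Mc)$. Moving $\alpha'$ shows that $c'\notin\acl(Mce)$. So exchange fails on the realisations of $p|M$, and the rank is not 1.
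\end{proof}

\begin{claim}
If $b\in\acl(Mc)\setminus M$ then $c\in\acl(Mb)$.
\end{claim}

\begin{proof}
Every $c'\equiv_{Mb}c$ lies in the component of $c$. Otherwise the higher of the two points would be generic over $M$ and the lower one, so $c\ind_Mc'$ and $b\in M$.

Suppose that $c\notin\acl(Mb)$. Then $c$ has uncountably many conjugates over $Mb$. So, by the symmetry between the coordinates, we may assume that one of them is $c'=(\alpha',\beta')$ with $\alpha<\alpha'<\alpha+1$. Let increasing bijections commuting with $+1$ act on the first coordinate. One that fixes $\alpha$ fixes $Mc$, so some positive power of it fixes $b$. The same holds for $\alpha'$.

By saturation, a bijection fixing $\alpha$ can move any $\gamma\notin\alpha+\mathbb Z$ up to any chosen point below the next element of $\alpha+\mathbb Z$. Its positive powers move $\gamma$ at least as far. Using $\alpha'$ and $\alpha$ in turn, we get automorphisms over $Mb$ that move $c$ arbitrarily high in its component. By compactness, $c$ has a conjugate over $Mb$ in a higher component, a contradiction.
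\end{proof}

By the two claims, no element of $\acl(Mc)$ has rank 1 over $M$. By Corollary \ref{unique}, $p|M$ is orthogonal to every type of rank 1, so $p$ is basic. As it is not generically stable, it is orthogonal to every generically stable type. This proves Theorem \ref{example}.

\subsection{Further remarks}

Sections \ref{walls} to \ref{stable} apply to any dependent theory of finite rank in which the conclusion of Lemma \ref{curve} holds. Some such hypothesis is needed. In a dense order with a dense and codense predicate, the formula $x<m$, with $m$ outside the predicate, splits the type of the predicate without any \th-forking.

Two questions are left open here.
\begin{enumerate}
\item Is the prime $\kappa$-saturated model over a set unique, as it is for superstable theories?
\item Does Vaught's conjecture hold for countable theories interpretable in o-minimal structures? Theorem \ref{prime}(2) supplies prime models under a natural hypothesis, but we do not know whether Theorem \ref{rk} has an analogue for countable models.
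\end{enumerate}

\end{document}
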